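\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}

\newcommand{\E}{\operatorname{\mathbb E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Approximate Nash Property\\ in Graphon Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphon mean field games replace a game of many agents on a dense graph by a limit that is easier to solve. In discrete time, this replacement rests on a theorem of Cui and Koeppl: an equilibrium of the limit is nearly optimal for nearly all agents of a large finite game. We give a short, self-contained proof of this theorem. Each agent is coupled to a copy of the limiting dynamics with a random label, and rewards are paid by coin flips. The theorem then follows from one linear recursion for one number, the average probability that an agent and its copy have split. The proof needs no continuity of the graphon and gives an explicit bound on the average exploitability. For learning, the same bound shows that equilibria computed on finitely many classes of agents are nearly optimal in the finite game.
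\end{abstract}

\section{Introduction}

Multi-agent reinforcement learning becomes hard when the population is large, because the joint state space grows exponentially in the number of agents. In many models, such as those of epidemics or of competition between firms, a single agent has little influence on any other. One may then solve a limiting game with infinitely many agents and hand its policies to the finite population. This is useful only if finite agents have little to gain by abandoning these policies. Our aim is to make the proof of that guarantee as elementary as possible for games on dense graphs.

\paragraph{Mean field games.}
The limiting games go back to \citet{huang2006} and \citet{lasry2007}. In discrete time, \citet{saldi2018} proved the approximate Nash property, and \citet{yardim2024} and \citet{cont2025} gave non-asymptotic bounds. A classical way to control a large system is to couple it with independent copies of its limit \citep{sznitman1991}. \citet{cecchin2020} use this method for finite-state games in continuous time, and \citet{langner2024} use stepwise couplings in discrete time.

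\paragraph{Mean field systems on graphs.}
In continuous time, graphon games were formulated by \citet{caines2021}. Comparisons of finite agents with limiting agents appear in \citet{bayraktar2023} for uncontrolled diffusions and in \citet{amini2023} for games with jumps. \citet{lacker2023} obtain approximate equilibria for discontinuous graphons by giving each player a random label in its own cell of $[0,1]$.

The discrete-time theorem considered here is Theorem~3 of \citet{cui2022}. Their proof first shows convergence of the empirical mean field, by an induction with five error terms. A second induction treats the law of a deviating agent and discards exceptional agents at each step. A further argument passes to the objectives. \citet{fabian2023} extend this approach to sparser graphs. \citet{zhou2024} prove a qualitative version with random labels, measurable graphons, continuous state spaces and fully informed deviators. \citet{amini2026} treat interaction through actions, with a continuous limiting graphon. Our comparison with these last two works concerns their statements only.

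\paragraph{Our contribution.}
We provide: (i) a proof of the full theorem of \citet{cui2022} by a single scalar recursion; (ii) an explicit bound, valid for every graph and every measurable graphon; and (iii) short derivations of mean field convergence and of a guarantee for the equivalence classes method. The ingredients are known. The coupling follows \citet{sznitman1991}. The random labels follow \citet{lacker2023} and \citet{zhou2024}, although we use them only inside the proof. Replacing a bounded reward by a coin flip is a standard device for bandits \citep{agrawal2012}. We combine them so that the population, the deviating agent and the objectives no longer need separate estimates.

\section{Dense graph mean field games}

We use the model of \citet{cui2022}. A graphon is a symmetric Borel function $W\colon \mathcal I^2\to[0,1]$, where $\mathcal I\coloneqq[0,1]$. Let $I_j\coloneqq(\frac{j-1}N,\frac jN]$ be the cell of vertex $j$. A graph on $\{1,\dots,N\}$ with adjacency matrix $(\xi_{jk})$ has the step graphon $W_N$, equal to $\xi_{jk}$ on $I_j\times I_k$. We measure distances by
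\begin{align}
\|W_N-W\|_{\infty\to1}\coloneqq\sup_{|h|\le1}\int_{\mathcal I}\Big|\int_{\mathcal I}(W_N-W)(\alpha,\beta)\,h(\beta)\,\mathrm d\beta\Big|\,\mathrm d\alpha .
\end{align}
This norm is equivalent to the cut norm \citep[Lemma~8.11]{lovasz2012}.

\begin{assumption}\label{ass:W}
There is a graphon $W$ with $\|W_N-W\|_{\infty\to1}\to0$ as $N\to\infty$.
\end{assumption}

\paragraph{Finite agent graph game.}
The state space $\mathcal X$ and the action space $\mathcal U$ are finite, and the decision times are $\mathcal T\coloneqq\{0,\dots,T-1\}$. The set of policies is $\Pi\coloneqq\mathcal P(\mathcal U)^{\mathcal T\times\mathcal X}$. Measures on finite sets carry the $\ell_1$ norm $\|\cdot\|$, and for policies we put $\|\pi-\pi'\|\coloneqq\max_{t,x}\|\pi_t(\cdot\mid x)-\pi'_t(\cdot\mid x)\|\le2$. The transition kernel $P(\cdot\mid x,u,\nu)$ and the reward $r(x,u,\nu)$ depend on a state, an action and a measure $\nu$ on $\mathcal X$ of mass at most one.

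Under a profile $\sigma=(\sigma^1,\dots,\sigma^N)\in\Pi^N$, the initial states are i.i.d.\ with law $\mu_0$. Given the past, the agents move independently according to
\begin{align}
U^j_t\sim\sigma^j_t(\cdot\mid X^j_t),\qquad X^j_{t+1}\sim P(\cdot\mid X^j_t,U^j_t,\mathbb G^j_t),\qquad \mathbb G^j_t\coloneqq\frac1N\sum_{k=1}^N\xi_{jk}\,\delta_{X^k_t}.
\end{align}
Agent $i$ has objective $J^N_i(\sigma)\coloneqq\E\sum_{t\in\mathcal T}r(X^i_t,U^i_t,\mathbb G^i_t)$ and exploitability
\begin{align}
\varepsilon_i(\sigma)\coloneqq\sup_{\hat\pi\in\Pi}J^N_i(\hat\pi,\sigma^{-i})-J^N_i(\sigma)\ge0,
\end{align}
where $(\hat\pi,\sigma^{-i})$ is the profile $\sigma$ with $\sigma^i$ replaced by $\hat\pi$.

\begin{definition}
A profile $\sigma$ is an $(\varepsilon,p)$-Markov-Nash equilibrium if $\varepsilon_i(\sigma)\le\varepsilon$ for at least $\lfloor(1-p)N\rfloor$ agents $i$.
\end{definition}

\paragraph{Graphon mean field game.}
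In the limit, agents carry labels $\alpha\in\mathcal I$. A measurable ensemble $\boldsymbol\mu=(\mu^\alpha_t)$ of state distributions determines the neighborhood mean fields $g^\alpha_t\coloneqq\int_{\mathcal I}W(\alpha,\beta)\mu^\beta_t\,\mathrm d\beta$. An agent with label $\alpha$ and policy $\pi\in\Pi$ follows
\begin{align}\label{eq:limit}
Y_0\sim\mu_0,\qquad U_t\sim\pi_t(\cdot\mid Y_t),\qquad Y_{t+1}\sim P(\cdot\mid Y_t,U_t,g^\alpha_t)
\end{align}
and earns $J^{\boldsymbol\mu}_\alpha(\pi)\coloneqq\E\sum_{t\in\mathcal T}r(Y_t,U_t,g^\alpha_t)$. For a measurable policy ensemble $\boldsymbol\pi=(\pi^\alpha)_{\alpha\in\mathcal I}$, we write $\boldsymbol\mu=\Psi(\boldsymbol\pi)$ if each $\mu^\alpha_t$ is the law of $Y_t$ in \eqref{eq:limit} under $\pi^\alpha$. This determines $\boldsymbol\mu$ recursively in $t$.

\begin{definition}
A pair $(\boldsymbol\pi,\boldsymbol\mu)$ is a graphon mean field equilibrium (GMFE) if $\boldsymbol\mu=\Psi(\boldsymbol\pi)$ and $\pi^\alpha$ maximizes $J^{\boldsymbol\mu}_\alpha$ over $\Pi$ for every $\alpha$.
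\end{definition}

The finite profile obtained from $\boldsymbol\pi$ is $\Gamma_N(\boldsymbol\pi)\coloneqq(\pi^{1/N},\pi^{2/N},\dots,\pi^{N/N})$.

\section{Theoretical analysis}\label{sec:theory}

We keep the Lipschitz condition of \citet{cui2022} on $r$ and $P$, and drop their condition on $W$.

\begin{assumption}\label{ass:Lip}
The maps $r$ and $P$ are Lipschitz continuous in $\nu$.
\end{assumption}

Then $r$ is bounded. An increasing affine change of $r$ preserves every GMFE and only rescales exploitabilities. We therefore take $0\le r\le1$ and fix $L\ge1$ such that, for all $x,u,\nu,\nu'$,
\begin{align}
\|P(\cdot\mid x,u,\nu)-P(\cdot\mid x,u,\nu')\|+|r(x,u,\nu)-r(x,u,\nu')|\le L\|\nu-\nu'\|.
\end{align}
Fix a graph on $N$ vertices, a graphon $W$, a policy ensemble $\boldsymbol\pi$ with $\boldsymbol\mu=\Psi(\boldsymbol\pi)$, and any profile $\sigma\in\Pi^N$. Put $c\coloneqq L|\mathcal X|$ and
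\begin{align}
\rho_N\coloneqq\sum_{j=1}^N\int_{I_j}\|\sigma^j-\pi^\alpha\|\,\mathrm d\alpha,\qquad
\eta_N\coloneqq\rho_N+\|W_N-W\|_{\infty\to1}+\frac2{\sqrt N}.
\end{align}

\paragraph{Rewards as coin flips.}
Paying $1$ with probability $r$, and $0$ otherwise, leaves all objectives unchanged. One round of play then produces a next state and a coin, with joint law
\begin{align}
K_t(x,\pi,\nu)\coloneqq\sum_{u\in\mathcal U}\pi_t(u\mid x)\;P(\cdot\mid x,u,\nu)\otimes\operatorname{Bernoulli}\big(r(x,u,\nu)\big).
\end{align}
Changing first the mixture weights and then each of the two factors gives
\begin{align}\label{eq:kernel}
\tfrac12\|K_t(x,\pi,\nu)-K_t(x,\pi',\nu')\|\le\|\pi-\pi'\|+L\|\nu-\nu'\|.
\end{align}
Recall that two laws $q,q'$ on a finite set have a \emph{maximal coupling}, under which the two draws differ with probability $\lambda=\frac12\|q-q'\|$. It puts mass $\min(q,q')$ on the diagonal and, if $\lambda>0$, adds $(q-q')^+\otimes(q'-q)^+/\lambda$. In particular, it depends measurably on $(q,q')$.

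\paragraph{Shadows.}
We give each agent $j$ a \emph{shadow} $Y^j$ in the limiting game. Draw labels $\alpha_j$ uniformly from $I_j$ and initial states $X^j_0=Y^j_0\sim\mu_0$, all independently. In round $t$, given the labels and the past, draw
\begin{align}\label{eq:coupling}
(X^j_{t+1},B^j_t)\sim K_t(X^j_t,\sigma^j,\mathbb G^j_t),\qquad
(Y^j_{t+1},\bar B^j_t)\sim K_t(Y^j_t,\pi^{\alpha_j},g^{\alpha_j}_t)
\end{align}
from their maximal coupling, independently over $j$. A \emph{scenario} is either this process, or the same process with one agent $i$ and its shadow both using some $\hat\pi\in\Pi$ in place of $\sigma^i$ and $\pi^{\alpha_i}$.

In \eqref{eq:coupling}, the agents' transition laws depend only on the agents' states. The transition law of shadow $j$ depends only on $(\alpha_j,Y^j_t)$. Hence, in every scenario:
\begin{itemize}
\item[(a)] The agents play the finite game, independently of the labels.
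\item[(b)] The pairs $(\alpha_j,Y^j)$ are independent over $j$, and given $\alpha_j$, shadow $j$ follows \eqref{eq:limit} with that label. In particular, $Y^j_t$ has conditional law $\mu^{\alpha_j}_t$ unless $j$ deviates.
\end{itemize}
Agent $j$ \emph{splits} from its shadow in the first round in which the two draws in \eqref{eq:coupling} differ. Define
\begin{align}
d^j_t\coloneqq\sup_{\text{scenarios}}\mathbb P(\text{agent $j$ splits before round $t$}),\qquad D_t\coloneqq\frac1N\sum_{j=1}^Nd^j_t .
\end{align}
The supremum is taken inside the average. Thus $d^j_t$ also covers the scenarios in which $j$ itself deviates. Our only estimate is the following. All proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:split}
Under Assumption~\ref{ass:Lip}, $D_t\le(1+c)^t\,\eta_N$ for $0\le t\le T$.
\end{theorem}

An agent that never splits collects the same coins as its shadow, and in a GMFE a shadow gains nothing by deviating. This gives the main result.

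\begin{theorem}\label{thm:nash}
Let Assumption~\ref{ass:Lip} hold and let $(\boldsymbol\pi,\boldsymbol\mu)$ be a GMFE. For every graph on $N$ vertices and every $\sigma\in\Pi^N$,
\begin{align}\label{eq:bound}
\frac1N\sum_{i=1}^N\varepsilon_i(\sigma)\le2T(1+c)^T\,\eta_N .
\end{align}
Suppose also that Assumption~\ref{ass:W} holds and that $\alpha\mapsto\pi^\alpha$ is continuous almost everywhere. Then for all $\varepsilon,p>0$, the profile $\Gamma_N(\boldsymbol\pi)$ is an $(\varepsilon,p)$-Markov-Nash equilibrium for all sufficiently large $N$.
\end{theorem}

The second statement contains Theorem~3 of \citet{cui2022}, where $W$ is Lipschitz or block-wise Lipschitz and $\boldsymbol\pi$ is Lipschitz apart from finitely many discontinuities. If there are $n$ discontinuities and the Lipschitz constant between them is $L_\pi$, at most $n$ cells contain one, so $\rho_N\le(L_\pi+2n)/N$. The average exploitability is then $\mathcal O(\|W_N-W\|_{\infty\to1}+N^{-1/2})$. The constant grows exponentially in $T$, as one should expect from the lower bounds of \citet{yardim2024} for classical mean field games.

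The usual coupling would give shadow $j$ the fixed label $j/N$. It would then need a continuity estimate for $\alpha\mapsto\mu^\alpha_t$ to control Riemann sums, and continuity of $W$ to evaluate it on the grid. With random labels, the sums equal the corresponding integrals in expectation, so both steps disappear. The coins remove the separate estimate for rewards, and the supremum in $d^j_t$ removes the separate estimate for the deviating agent.

The existence theorem of \citet{cui2022} yields only a measurable $\boldsymbol\pi$, to which their approximation theorem need not apply. \citet{zhou2024} handle measurable policies by randomizing the players' labels. The bound \eqref{eq:bound} gives a deterministic alternative.

\begin{corollary}\label{cor:average}
Under Assumptions~\ref{ass:W} and~\ref{ass:Lip}, let $(\boldsymbol\pi,\boldsymbol\mu)$ be any GMFE. For all $\varepsilon,p>0$, the cell averages $\sigma^j\coloneqq N\int_{I_j}\pi^\alpha\,\mathrm d\alpha$ form an $(\varepsilon,p)$-Markov-Nash equilibrium for all sufficiently large $N$.
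\end{corollary}

\section{Learning graphon mean field equilibria}

The equivalence classes method of \citet{cui2022} partitions $\mathcal I$ into intervals $A_1,\dots,A_M$ of length at most $\ell$, with representatives $a_m\in A_m$. A solution consists of one policy $\pi^{(m)}$ and one state flow $\mu^{(m)}$ per class. Against the neighborhood mean fields $\sum_n|A_n|\,W(a_m,a_n)\,\mu^{(n)}_t$, the policy $\pi^{(m)}$ must be optimal and must generate $\mu^{(m)}$. We consider the version that uses this quadrature in both conditions.

Such a solution, extended as a constant on each class, is an exact GMFE for a step graphon. Since \eqref{eq:bound} allows discontinuous graphons, it applies directly and gives a quantitative form of Theorem~5 of \citet{cui2022}.

\begin{corollary}\label{cor:classes}
Let Assumption~\ref{ass:Lip} hold, and let $W$ be $L_W$-Lipschitz in each variable. The policy ensemble $\boldsymbol\pi$ of any solution of the equivalence classes method satisfies
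\begin{align}
\frac1N\sum_{i=1}^N\varepsilon_i(\Gamma_N(\boldsymbol\pi))\le2T(1+c)^T\Big(\|W_N-W\|_{\infty\to1}+2L_W\ell+\frac{2M}N+\frac2{\sqrt N}\Big).
\end{align}
\end{corollary}

\section{Conclusion}

We have reduced the approximate Nash property of discrete-time graphon mean field games to one recursion for the probability that an agent splits from its shadow. The argument uses a maximal coupling, a variance bound and Markov's inequality. It stays within the setting of \citet{cui2022}, with finite state and action spaces, dense graphs and local Markov deviations. It would be interesting to find equally short arguments for sparse graphs and for common noise.

\appendix
\section{Appendix}

\subsection{Theoretical details}

We record two further consequences of Theorem~\ref{thm:split}, neither of which is needed for Theorem~\ref{thm:nash}. The first recovers the mean field convergence in Theorem~2 of \citet{cui2022}, including its rate. For measurable $f\colon\mathcal X\times\mathcal I\to\mathbb R$ that is bounded, let
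\[
\boldsymbol\mu^N_t(f)\coloneqq\sum_{j=1}^N\int_{I_j}f(X^j_t,\alpha)\,\mathrm d\alpha,\qquad
\boldsymbol\mu_t(f)\coloneqq\int_{\mathcal I}\sum_{x\in\mathcal X}f(x,\alpha)\mu^\alpha_t(x)\,\mathrm d\alpha .
\]

\begin{corollary}\label{cor:meanfield}
Under Assumption~\ref{ass:Lip}, in every scenario and for all $t\in\mathcal T$ and $|f|\le1$,
\[
\E\big|\boldsymbol\mu^N_t(f)-\boldsymbol\mu_t(f)\big|\le2(1+c)^t\,\eta_N+3/\sqrt N .
\]
\end{corollary}

The second covers the discounted variant in Remark~1 of \citet{cui2022}.

\begin{corollary}\label{cor:discount}
The second statement of Theorem~\ref{thm:nash} also holds for the objectives $\E\sum_{t\ge0}\gamma^tr$ with $0<\gamma<1$, provided each map $\alpha\mapsto\pi^\alpha_t$ is continuous almost everywhere.
\end{corollary}

\subsection{Proofs}\label{app:proofs}

\subsubsection{Proof of Theorem~\ref{thm:split}}

\begin{proof}
Fix a scenario, an agent $j$ and a time $t<T$. If $j$ has not split before round $t$, then $X^j_t=Y^j_t$. By \eqref{eq:kernel} and maximality of the coupling,
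\begin{align}\label{eq:step}
\mathbb P(\text{$j$ splits in round $t$})\le\E\|\sigma^j-\pi^{\alpha_j}\|+L\sum_{x\in\mathcal X}\E\big|\mathbb G^j_t(x)-g^{\alpha_j}_t(x)\big| .
\end{align}
This also holds if $j$ deviates, since then $j$ and its shadow use the same policy. For fixed $x$, we pass from $\mathbb G^j_t(x)$ to $g^{\alpha_j}_t(x)$ through
\[
H\coloneqq\frac1N\sum_{k=1}^N\xi_{jk}\mathbf 1_{\{Y^k_t=x\}}
\quad\text{and}\quad
m\coloneqq\sum_{k=1}^N\xi_{jk}\int_{I_k}\mu^\beta_t(x)\,\mathrm d\beta=\int_{\mathcal I}W_N(\alpha_j,\beta)\mu^\beta_t(x)\,\mathrm d\beta .
\]

\paragraph{First term.}
Only agents that have already split contribute to $\mathbb G^j_t(x)-H$, each by at most $1/N$. Hence $\E|\mathbb G^j_t(x)-H|\le D_t$.

\paragraph{Second term.}
By (b), $H$ is an average of $N$ independent variables in $[0,1]$, so its variance is at most $1/N$. Also $\mathbb P(Y^k_t=x)=N\int_{I_k}\mu^\beta_t(x)\,\mathrm d\beta$ for all but at most one $k$, so $|\E H-m|\le1/N$. Hence $\E|H-m|\le2/\sqrt N$.

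\paragraph{Third term.}
Since $\alpha_j$ is uniform on $I_j$,
\[
\kappa^j_t(x)\coloneqq\E\big|m-g^{\alpha_j}_t(x)\big|=N\int_{I_j}\Big|\int_{\mathcal I}(W_N-W)(\alpha,\beta)\,\mu^\beta_t(x)\,\mathrm d\beta\Big|\,\mathrm d\alpha .
\]
The average of $\kappa^j_t(x)$ over $j$ is at most $\|W_N-W\|_{\infty\to1}$, by the definition of this norm.

\paragraph{Recursion.}
None of these three bounds depends on the scenario. Inserting them in \eqref{eq:step} therefore gives
\[
d^j_{t+1}\le d^j_t+\E\|\sigma^j-\pi^{\alpha_j}\|+L\sum_{x\in\mathcal X}\Big(D_t+\frac2{\sqrt N}+\kappa^j_t(x)\Big).
\]
The second summand averages over $j$ to $\rho_N$. As $c\ge1$, averaging yields
\[
D_{t+1}\le D_t+c\,(D_t+\eta_N).
\]
So $D_t+\eta_N$ grows by a factor of at most $1+c$ per round, and $D_0=0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:nash}}

\begin{proof}
The coin totals $\sum_tB^i_t$ and $\sum_t\bar B^i_t$ lie in $[0,T]$ and agree unless $i$ splits. So in every scenario their means differ by at most $Td^i_T$. By (a) and (b), these means are the objectives of the agent and of its shadow. For any $\hat\pi\in\Pi$, use first the scenario in which $i$ deviates to $\hat\pi$, then the optimality of $\pi^{\alpha_i}$, and then the scenario without deviation:
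\[
J^N_i(\hat\pi,\sigma^{-i})\le\E J^{\boldsymbol\mu}_{\alpha_i}(\hat\pi)+Td^i_T\le\E J^{\boldsymbol\mu}_{\alpha_i}(\pi^{\alpha_i})+Td^i_T\le J^N_i(\sigma)+2Td^i_T .
\]
Thus $\varepsilon_i(\sigma)\le2Td^i_T$. Averaging over $i$ and applying Theorem~\ref{thm:split} gives \eqref{eq:bound}.

For $\sigma=\Gamma_N(\boldsymbol\pi)$, dominated convergence gives $\rho_N=\int_{\mathcal I}\|\pi^{\lceil N\alpha\rceil/N}-\pi^\alpha\|\,\mathrm d\alpha\to0$. With Assumption~\ref{ass:W}, we get $\eta_N\to0$. For large $N$ the right side of \eqref{eq:bound} is then at most $\varepsilon p$. By Markov's inequality, at most $pN$ agents have $\varepsilon_i(\sigma)>\varepsilon$.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:average}}

\begin{proof}
Averaging over cells is a contraction on $L_1(\mathcal I)$. As $N\to\infty$, it converges to the identity on continuous functions, and hence by density on all of $L_1(\mathcal I)$. Applying this to the finitely many functions $\alpha\mapsto\pi^\alpha_t(u\mid x)$ gives $\rho_N\to0$. Now use \eqref{eq:bound} and Markov's inequality as above.
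\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:classes}}

\begin{proof}
The solution is a GMFE for the graphon $W'$ equal to $W(a_m,a_n)$ on $A_m\times A_n$, and $|W'-W|\le2L_W\ell$ pointwise. Fewer than $M$ cells $I_j$ meet more than one class, so $\rho_N\le2M/N$. Apply \eqref{eq:bound} with $W'$ in place of $W$, and use the triangle inequality.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:meanfield}}

\begin{proof}
By (a), $\boldsymbol\mu^N_t(f)$ is the conditional mean of $\frac1N\sum_jf(X^j_t,\alpha_j)$ given the agents' states. By Jensen's inequality, it suffices to compare this average with $\boldsymbol\mu_t(f)$. Replacing every $X^j_t$ by $Y^j_t$ costs at most $2D_t$ in expectation. By (b), the resulting average has variance at most $1/N$, and its mean is within $2/N$ of $\boldsymbol\mu_t(f)$. Theorem~\ref{thm:split} completes the proof.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:discount}}

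\begin{proof}
Run the coupling for all times and fix a finite $T$. In every scenario, the expected discounted coin totals of agent $i$ and its shadow differ by at most $(d^i_T+\gamma^T)/(1-\gamma)$. As in the proof of Theorem~\ref{thm:nash}, the average exploitability is therefore at most $2(D_T+\gamma^T)/(1-\gamma)$. Theorem~\ref{thm:split}, applied to the first $T$ rounds, shows that $D_T\to0$ as $N\to\infty$. Since $T$ is arbitrary, the average exploitability tends to zero, and Markov's inequality concludes the proof.
\end{proof}

\end{document}
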